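\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the LePage Representation\\
  of Time-Stable Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Kopp and Molchanov expanded into a LePage series each time-stable
  process that has no Gaussian part and whose L\'evy measure lives on
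  c\`adl\`ag functions. We give a short proof of their theorem, in
  which a single explicit integral plays the role of a norm. The proof
  also singles out a canonical distribution for the terms of the
  series.
\end{abstract}

\section{Introduction}

Adding $n$ independent copies of a L\'evy process has the same effect
on its distribution as running it $n$ times faster. Many other
processes share this property.

\begin{definition}
  For a function $f$ on $[0,\infty)$ and $s>0$, put
  $(s\circ f)(t)=f(st)$. A real-valued process $\xi(t)$, $t\geq0$, is
  \emph{time-stable} if it is stochastically continuous and, for all
  $n\geq2$, the process $n\circ\xi$ has the same finite-dimensional
  distributions as the sum of $n$ independent copies of $\xi$.
\end{definition}

This scaling property was introduced by Mansuy~\cite{man}. The main
result of Kopp and Molchanov \cite[Th.~4.1]{KM} concerns time-stable
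processes without a Gaussian part whose L\'evy measure $Q$ is
supported by c\`adl\`ag functions. Up to a drift and a compensation,
these are exactly the series $\sum_i\eps_i(t/\Gamma_i)$, where the
$\eps_i$ are i.i.d.\ processes and $\{\Gamma_i\}$ is a unit rate
Poisson process.

The difficulty lies in writing $Q$ in polar coordinates with a
\emph{probability} measure as the angular part. The usual norms on
paths are not homogeneous under time scaling. First passage times are
homogeneous, but they need not be finite, and may produce an infinite
angular measure. For this reason, the proof in \cite{KM} sorts the
paths by their supremum, introduces a passage time in each class, and
sorts them again by how long they remain large after the passage. The
measure is then factorised on each of the doubly indexed pieces, and
the pieces are rescaled so that their angular masses add up to one.

Evans and Molchanov \cite[Prop.~2.8, Th.~2.15]{EM} carried this scheme
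over to abstract spaces. Recently, Hashorva \cite[Th.~2.2]{has} proved
that a $\sigma$-finite homogeneous measure has a polar representation
if and only if a certain integral along the orbits of the scaling is
finite almost everywhere, or, equivalently, if a homogeneous radius
exists. One of these conditions still has to be verified for the
measure at hand, and a general radius gives only a $\sigma$-finite
angular measure, see \cite[Lemma~3.1]{has}.

We take as the radius the orbit integral
\begin{equation}
  \label{eq:H}
  H(f)=\int_0^\infty \min(1,f(t)^2)\,t^{-2}\,dt\,,
\end{equation}
which already appears in the statement of \cite[Th.~4.1]{KM}. The new
step is a direct proof, in a few lines, that $Q\{H>1\}$ is finite.
After that, the textbook argument for stable laws in $\R^d$ applies
with $H$ in place of the Euclidean norm. No passage times, partitions
or reweighting are needed. For non-decreasing processes,
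Mai~\cite{mai} used a similar integral to normalise the terms of the
series, taking the existence of the series from \cite{KM}. Here the
integral is what proves existence.

Section~\ref{sec:levy} contains known facts on L\'evy measures, with
proofs, so that no result of \cite{EM,has,KM,mai} is used.
Section~\ref{sec:polar} proves the bound on $Q\{H>1\}$ and the polar
decomposition; it replaces the construction described above. The
theorem is stated and deduced in Section~\ref{sec:lepage}.

\section{L\'evy measures and time scaling}
\label{sec:levy}

Let $\DD'$ be the set of c\`adl\`ag functions $f:[0,\infty)\to\R$
other than the zero function, with the $\sigma$-algebra generated by
the evaluations, and let $\DD'_0=\{f\in\DD':f(0)=0\}$. Since
$f(t)=\lim_n f(\lceil nt\rceil/n)$, the maps $(t,f)\mapsto f(t)$ and
$(s,f)\mapsto s\circ f$ are jointly measurable. In particular,
$H:\DD'\to[0,\infty]$ is measurable, and so is
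$s\circ B=\{s\circ f:f\in B\}$ for each measurable $B$.

Put $L(u)=\max(-1,\min(1,u))$. A process $\xi$ is infinitely divisible
without a Gaussian part, with drift $b:[0,\infty)\to\R$ and with
L\'evy measure $Q$ supported by $\DD'$, if $Q$ is a measure on $\DD'$
such that
\begin{equation}
  \label{eq:int}
  \int\min(1,f(t)^2)\,Q(df)<\infty\,,\qquad t\geq0\,,
\end{equation}
and, for all $k\geq1$, $t_1,\dots,t_k\geq0$ and
$\theta_1,\dots,\theta_k\in\R$,
\begin{multline}
  \label{eq:LK}
  \E\, e^{\imath\sum_j\theta_j\xi(t_j)}
  =\exp\Big\{\imath\sum_j\theta_jb(t_j)\\
  +\int\Big[e^{\imath\sum_j\theta_jf(t_j)}-1
  -\imath\sum_j\theta_jL(f(t_j))\Big]Q(df)\Big\}\,.
\end{multline}
For brevity, we then say that $\xi$ has \emph{characteristics}
$(b,Q)$.

The characteristics are unique. Indeed, the uniqueness of the
L\'evy--Khintchine triplet in $\R^k$ \cite[Th.~8.1]{sato} determines
$b$ and the values of $Q$ on cylinders whose base omits the origin.
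Hence it determines the restriction of $Q$ to each set
$\{f:|f(q)|>1/n\}$ with rational $q>0$ and integer $n\geq1$, this
restriction being finite by \eqref{eq:int}. These countably many sets
cover $\DD'$, so that $Q$ is unique and $\sigma$-finite.

The next lemma is \cite[Lemma~3.3]{KM} in our setting, see also
\cite[Lemma~5.1]{man}.

\begin{lemma}
  \label{lem:scaling}
  A stochastically continuous process $\xi$ with characteristics
  $(b,Q)$ is time-stable if and only if $b(t)=ct$ for some $c\in\R$
  and
  \begin{equation}
    \label{eq:hom}
    Q(s\circ B)=s^{-1}Q(B)
  \end{equation}
  for all $s>0$ and measurable $B\subset\DD'$.
\end{lemma}
\begin{proof}
  The process $s\circ\xi$ has characteristics
  $(s\circ b,Q(s^{-1}\circ\cdot))$, and the sum of $n$ independent
  copies of $\xi$ has characteristics $(nb,nQ)$. This gives
  sufficiency.

  If $\xi$ is time-stable, the two pairs agree for $s=n$. Let
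  $\psi(s)$ be the expression in braces in \eqref{eq:LK} with each
  $t_j$ replaced by $st_j$. Then $\psi(ns)=n\psi(s)$, whence
  $e^{\psi(s)}=e^{s\psi(1)}$ for rational $s>0$, and so for all $s>0$
  by stochastic continuity. Thus $s\circ\xi$ also has characteristics
  $(sb,sQ)$. By uniqueness, $b(st)=sb(t)$ and \eqref{eq:hom} holds.
\end{proof}

In \cite{KM}, the L\'evy measure is introduced through compensated
Poisson sums. The following standard lemma shows that this agrees with
\eqref{eq:LK}.

\begin{lemma}
  \label{lem:poisson}
  Let $\{f_i\}$ be a Poisson process on $\DD'$ whose intensity measure
  $Q$ satisfies \eqref{eq:int}. For each $t\geq0$,
  \begin{displaymath}
    S_r(t)=\sum_i f_i(t)\one_{|f_i(t)|>r}
    -\int L(f(t))\one_{|f(t)|>r}\,Q(df)
  \end{displaymath}
  converges almost surely as $r\downarrow0$. The limiting process has
  characteristics $(0,Q)$.
\end{lemma}
\begin{proof}
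  Recall Campbell's theorem \cite[Sec.~3.2]{king}: if $h$ vanishes
  outside a set of finite measure, then
  $\E\, e^{\imath\sum h(f_i)}=\exp\int(e^{\imath h}-1)\,dQ$, and, for
  bounded $h$, the sum $\sum h(f_i)$ has mean $\int h\,dQ$ and variance
  $\int h^2\,dQ$. The sets $\{f:|f(t)|>r\}$ have finite measure by
  \eqref{eq:int}.

  As $r$ decreases from $1$ to $0$, the process $S_r(t)-S_1(t)$ has
  independent centred increments, and its variance is bounded by the
  integral in \eqref{eq:int}. Being an $L^2$-bounded martingale, it
  converges almost surely along rational $r$, and so along all $r$ by
  right-continuity. The characteristic function of
  $(S_r(t_1),\dots,S_r(t_k))$ is given by \eqref{eq:LK} with $b=0$ and
  with $f(t_j)\one_{|f(t_j)|>r}$ in place of $f(t_j)$. The integrand
  is bounded by $C\sum_j\min(1,f(t_j)^2)$, where $C$ does not depend on
  $r$ or $f$, so dominated convergence completes the proof.
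\end{proof}

\section{Polar decomposition of L\'evy measures}
\label{sec:polar}

A change of variables in \eqref{eq:H} gives
\begin{displaymath}
  H(s\circ f)=sH(f)\,,\qquad s>0\,.
\end{displaymath}
By right-continuity, $H(f)>0$ for all $f\in\DD'$, and $H(f)=\infty$ if
$f(0)\neq0$.

Throughout this section, $Q$ is a non-zero measure on $\DD'$ that
satisfies \eqref{eq:int} and \eqref{eq:hom}. Put
$m=\int\min(1,f(1)^2)\,Q(df)$. Since the map $f\mapsto t\circ f$
sends $Q$ to $tQ$,
\begin{equation}
  \label{eq:mt}
  \int\min(1,f(t)^2)\,Q(df)=mt\,,\qquad t>0\,.
\end{equation}
Thus $\int H\,dQ=m\int_0^\infty dt/t$ diverges, but only
logarithmically. This is enough to bound $Q\{H>1\}$. The device of
comparing two truncations and averaging over the group is borrowed
from Calder\'on's transference argument~\cite{cal}.

\begin{lemma}
  \label{lem:key}
  $Q\{H>1\}\leq 2m$.
\end{lemma}
\begin{proof}
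  For $n\geq2$, let $H_n(f)$ be the integral \eqref{eq:H} taken over
  $[1/n,n]$. If $s\in[1/n,n]$, then $[s/n^2,sn^2]\supset[1/n,n]$, so
  that $H_{n^2}(s\circ f)\geq sH_n(f)$. Hence
  $s\circ\{H_n>1\}\subset\{H_{n^2}>s\}$. By \eqref{eq:hom},
  \eqref{eq:mt} and Tonelli's theorem,
  \begin{displaymath}
    Q\{H_n>1\}\int_{1/n}^n\frac{ds}{s}
    \leq\int_0^\infty Q\{H_{n^2}>s\}\,ds
    =\int H_{n^2}\,dQ
    =m\int_{1/n^2}^{n^2}\frac{dt}{t}\,.
  \end{displaymath}
  So $Q\{H_n>1\}\leq2m$, and the sets $\{H_n>1\}$ increase to
  $\{H>1\}$.
\end{proof}

What remains is the usual passage to polar coordinates, as in
\cite[Th.~14.3]{sato} for stable laws and in \cite{DHS} for tail
measures. For a probability measure $\sigma$ on $\DD'_0$, let
\begin{equation}
  \label{eq:Qsigma}
  Q_\sigma(B)=\int_0^\infty\sigma(s\circ B)\,ds
\end{equation}
be the image of $ds\otimes\sigma$ under $(s,f)\mapsto s^{-1}\circ f$.

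\begin{proposition}
  \label{prop:polar}
  There is a probability measure $\sigma$ on $\DD'_0$ such that
  $Q=Q_\sigma$.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:key}, $a=Q\{H>1\}$ is finite, and \eqref{eq:hom}
  gives $Q\{H>s\}=a/s$. Letting $s\downarrow0$ shows that $a>0$.
  Letting $s\to\infty$ shows that $Q$ is concentrated on
  $\{H<\infty\}\subset\DD'_0$. On this set define
  \begin{equation}
    \label{eq:sigma}
    \gamma(f)=a/H(f)\,,\qquad \pi(f)=\gamma(f)\circ f\,,\qquad
    \sigma(B)=Q\{\gamma<1,\;\pi\in B\}\,.
  \end{equation}
  The total mass of $\sigma$ is $Q\{H>a\}=1$. Since
  $\gamma(s^{-1}\circ f)=s\gamma(f)$ and $\pi(s^{-1}\circ f)=\pi(f)$,
  \begin{displaymath}
    Q\{\gamma<s,\;\pi\in B\}
    =Q\big(s^{-1}\circ\{\gamma<1,\;\pi\in B\}\big)=s\,\sigma(B)\,,
    \qquad s>0\,.
  \end{displaymath}
  Thus $(\gamma,\pi)$ sends $Q$ to $ds\otimes\sigma$. As
  $f=\gamma(f)^{-1}\circ\pi(f)$, it follows that $Q=Q_\sigma$.
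\end{proof}

\section{LePage series}
\label{sec:lepage}

\begin{theorem}[Kopp and Molchanov {\cite[Th.~4.1]{KM}}]
  \label{th:main}
  Let $\xi(t)$, $t\geq0$, be stochastically continuous. Then the three
  conditions below are equivalent.
  \begin{itemize}
  \item[(i)] $\xi$ is time-stable, has no Gaussian part, and has a
    non-zero L\'evy measure supported by $\DD'$.
  \item[(ii)] $\xi$ is infinitely divisible with no Gaussian part and a
    linear drift. Its L\'evy measure is supported by $\DD'_0$ and is
    given by \eqref{eq:Qsigma}, where $\sigma$ is a probability
    measure on $\DD'_0$ with
    \begin{equation}
      \label{eq:sigma-int}
      \int_{\DD'_0}\int_0^\infty\min(1,f(t)^2)\,t^{-2}\,dt\,
      \sigma(df)<\infty\,.
    \end{equation}
  \item[(iii)] $\xi$ has the same finite-dimensional distributions as
    \begin{equation}
      \label{eq:series}
      ct+\lim_{r\downarrow0}\bigg[\sum_{i=1}^\infty
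      \eps_i(t/\Gamma_i)\one_{|\eps_i(t/\Gamma_i)|>r}
      -\E\int_0^\infty L(\eps(t/s))\one_{|\eps(t/s)|>r}\,ds\bigg]\,,
    \end{equation}
    the limit existing almost surely for each $t\geq0$. Here
    $c\in\R$, the $\eps_i$ are independent copies of a random element
    $\eps$ of $\DD'_0$ with
    $\E\int_0^\infty\min(1,\eps(t)^2)\,t^{-2}\,dt<\infty$, and
    $\Gamma_1<\Gamma_2<\cdots$ are the points of a unit rate Poisson
    process on $(0,\infty)$ independent of $\{\eps_i\}$.
  \end{itemize}
\end{theorem}
\begin{proof}
  For any probability measure $\sigma$ on $\DD'_0$ and $t>0$, the
  substitution $u=t/s$ gives
  \begin{equation}
    \label{eq:moment}
    \int\min(1,f(t)^2)\,Q_\sigma(df)
    =\int\!\!\int_0^\infty\min(1,f(t/s)^2)\,ds\,\sigma(df)
    =t\int H\,d\sigma\,.
  \end{equation}
  The left-hand side vanishes for $t=0$. So $Q_\sigma$ satisfies
  \eqref{eq:int} if and only if $\sigma$ satisfies
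  \eqref{eq:sigma-int}.

  Hence (i) implies (ii) by Lemma~\ref{lem:scaling} and
  Proposition~\ref{prop:polar}. Conversely, $Q_\sigma$ is non-zero and
  satisfies \eqref{eq:hom}, by a change of variables in
  \eqref{eq:Qsigma}. So (ii) implies (i) by Lemma~\ref{lem:scaling}.

  Now let $\eps$ have a distribution $\sigma$ satisfying
  \eqref{eq:sigma-int}, which is the integrability condition in (iii).
  By the marking and mapping theorems \cite[Th.~5.6, Th.~5.1]{LP}, the
  pairs $(\Gamma_i,\eps_i)$ form a Poisson process with intensity
  measure $ds\otimes\sigma$, and the functions
  $f_i=\Gamma_i^{-1}\circ\eps_i$ form a Poisson process with intensity
  measure $Q_\sigma$. For the latter process, $S_r(t)$ is the
  expression in square brackets in \eqref{eq:series}. By
  Lemma~\ref{lem:poisson}, the limit exists and \eqref{eq:series} has
  characteristics $(ct,Q_\sigma)$. Thus (ii) and (iii) both say that
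  $\xi$ has characteristics of this form.
\end{proof}

\begin{rem}
  The word ``non-zero'' in (i) is implicit in \cite{KM} and cannot be
  dropped, since $Q_\sigma$ always has infinite mass. By
  Lemma~\ref{lem:scaling}, it excludes only the deterministic
  processes $\xi(t)=ct$, which correspond to $\eps\equiv0$ in
  \eqref{eq:series}.
\end{rem}

Different distributions of $\eps$ may lead to the same process. The
one constructed above is distinguished in the following way,
cf.\ \cite{mai} for non-decreasing processes and \cite[Cor.~3.3]{has}
for abstract radii with a finite angular measure.

\begin{corollary}
  \label{cor:canon}
  Let $\xi$ satisfy (i) and have L\'evy measure $Q$. Exactly one
  distribution of $\eps$ in (iii) makes $H(\eps)$ almost surely
  constant. The constant is $m=\int\min(1,f(1)^2)\,Q(df)$, and $\eps$
  is distributed as $(m/H(Y))\circ Y$, where the distribution of $Y$
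  is the restriction of $Q$ to $\{H>m\}$.
\end{corollary}
\begin{proof}
  If $Q=Q_\sigma$ and $H$ is $\sigma$-almost surely constant, then the
  constant is $m$ by \eqref{eq:moment}. The measure in
  \eqref{eq:sigma} is concentrated on $\{H=a\}$, so $a=m$ and this
  measure has the stated form. If $H(f)=m$, then $(\gamma,\pi)$ maps
  $s^{-1}\circ f$ to $(s,f)$. Hence each $\sigma$ concentrated on
  $\{H=m\}$ with $Q_\sigma=Q$ satisfies
  $\sigma(B)=Q\{\gamma<1,\;\pi\in B\}$.
\end{proof}

\begin{rem}
  The uncompensated series of \cite[Th.~4.4]{KM} is a special case. As
  in \eqref{eq:moment},
  \begin{displaymath}
    \int\min(1,|f(t)|)\,Q(df)
    =t\,\E\int_0^\infty\min(1,|\eps(u)|)\,u^{-2}\,du\,,\qquad t>0\,.
  \end{displaymath}
  If this is finite, then $\sum_i\eps_i(t/\Gamma_i)$ converges
  absolutely almost surely. The compensating term in \eqref{eq:series}
  tends to $t\int L(f(1))\,Q(df)$ and can be absorbed into $ct$.
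\end{rem}

\begin{rem}
  Section~\ref{sec:polar} is not specific to paths. Let $Q$ be a
  non-zero $\sigma$-finite measure satisfying \eqref{eq:hom} on any
  measurable space with a jointly measurable action of $(0,\infty)$.
  Choose a strictly positive $Q$-integrable function $w$, and replace
  $\min(1,f(t)^2)$ by $w(t\circ f)$. The same two proofs show that
  $H<\infty$ almost everywhere and that $Q=Q_\sigma$ for a probability
  measure $\sigma$ on this space. So the polar representation needs
  neither the transversal nor the one-sided continuity assumed in
  \cite[Th.~2.15]{EM}, and the equivalent conditions of
  \cite[Th.~2.2]{has} always hold for one-parameter scalings. (For
  several parameters they may fail, see \cite[Ex.~1.1]{has}.) In this
  generality, Lemma~\ref{lem:key} is a quantitative form of the
  folklore fact that a flow which scales a $\sigma$-finite measure
  non-trivially is dissipative.
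\end{rem}

\begin{example}[L\'evy processes]
  Let $\xi$ be a L\'evy process with no Gaussian part and with jump
  measure $\Lambda\neq0$. Then $Q$ is the image of
  $d\tau\otimes\Lambda(dx)$ under
  $(\tau,x)\mapsto x\one_{[\tau,\infty)}$. The jump time $\tau$ is the
  obvious radial coordinate, but its angular measure is $\Lambda$,
  which may be infinite. In contrast,
  $H(x\one_{[\tau,\infty)})=\min(1,x^2)/\tau$, and
  Corollary~\ref{cor:canon} gives
  \begin{displaymath}
    \eps(t)=\eta\,\one_{mt\geq\min(1,\eta^2)}\,,\qquad t\geq0\,,
  \end{displaymath}
  where $m=\int\min(1,x^2)\,\Lambda(dx)$ and $\eta$ has distribution
  $m^{-1}\min(1,x^2)\,\Lambda(dx)$.
\end{example}

\end{document}
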